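\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ex}[theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HP}{\operatorname{HP}}

\title{Poisson cohomology and degeneracy loci in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D_{2k}$ be the locus where a Poisson structure on $\PP^n$ has rank at most $2k<n$. Bondal conjectured that $\dim D_{2k}\geq 2k+1$. We prove this for all $n$ and $k$ when the isotropy Lie algebras are non-resonant, or have finite-dimensional first Poisson cohomology. For an arbitrary Poisson structure we show that $\dim D_{2k}\geq\min(2k+1,4k-n+6)$, and that the conjecture holds if $n-2k\leq 7$. The general resonant case is left open. We also disprove Beauville's version of the conjecture for the locus of rank exactly $2k$.
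\end{abstract}

\maketitle

Poisson structures on projective space degenerate far more than general bivector fields do. For instance, a general bivector field on $\PP^4$ has no zeros, whereas the bracket
\[ \{y_i,y_j\}=c_{ij}y_iy_j \]
vanishes on every coordinate line. Bondal \cite{Bondal} conjectured that on any Fano manifold the locus $D_{2k}$ where the rank is at most $2k$ has dimension at least $2k+1$, provided $2k$ is less than the dimension. This is known for the largest degeneracy locus by work of Polishchuk \cite{Pol} and Beauville \cite{Beauville}. On an $n$-fold it is known for $n-2k=4$ by Gualtieri and Pym \cite{GP} and for $n-2k=5$ by Druel, Pereira, Pym and Touzet \cite{DPPT}, and hence in full for $n\leq5$. Aza \cite{Aza} shows that the bound holds for at least one of any two consecutive distinct loci.

In this paper we study the conjecture for $\PP^n$, with no restriction on $n$ or $k$. We do not prove it in full. Our main result, Theorem \ref{main}, is that a counterexample must have an isotropy Lie algebra $\g$ which is not unimodular, has no polynomial invariants, has infinite-dimensional $H^1(\g,S(\g))$, and is resonant: some sum of its non-zero roots is zero. In particular the conjecture holds whenever the isotropy algebras are non-resonant or metabelian (Corollary \ref{classes}). No assumption is made on the singularities of the loci or on the algebraicity of the leaves.

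For arbitrary Poisson structures we show that
\[ \dim D_{2k}\geq\min(2k+1,\,4k-n+6) \]
(Theorem \ref{linear}). The codimension of $D_{2k}$ is thus bounded by a linear function of the corank $n-2k$, while the determinantal bound is quadratic. We also obtain the conjectured bound for $n-2k\leq7$ (Corollary \ref{seven}), and so the whole conjecture for $\PP^6$ and $\PP^7$. Example \ref{beau} shows that Beauville's Conjecture 5 in \cite{Beauville}, on the locus where the rank takes a given value, is false as stated.

We begin as in \cite{Pol,GP}, applying Bott's vanishing theorem and the modular vector field on a Poisson subvariety. As in \cite{DPPT}, Hodge theory finishes the argument if the resulting foliation has a suitable transverse volume form. Our task is to produce that form. In Section \ref{sec:formal} we do so by showing that formal Poisson vector fields come from global ones, adapting the formal-neighbourhood approach to Barth's theorems due to Hartshorne and Ogus \cite{Hartshorne,Ogus}. This needs finiteness of the local Poisson cohomology, which is proved in Section \ref{sec:nonres} by applying hard Lefschetz to an ample bundle in the manner of Bloch and Gieseker \cite{BG}.

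\subsection*{Notation and conventions}
We work over $\C$, and $y_0,\ldots,y_n$ are homogeneous coordinates on $\PP=\PP^n$. ``Closed'' means Zariski closed, and $\dim\emptyset=-1$. If $E$ is a vector bundle, $\PP(E)$ is its bundle of lines. The symmetric algebra of $\g$ is $S(\g)$, and $C^\infty\g$ is the intersection of the lower central series of $\g$.

\section{Poisson structures on projective space}\label{sec:strata}

\subsection{Isotropy algebras and modular vector fields}
Let $\pi$ be a Poisson structure on $\PP$, and write $X_f=\{f,-\}$ for the Hamiltonian vector field of a local holomorphic function $f$. The \textbf{isotropy algebra} $\g_x$ at $x$ is the kernel of $\pi:T_x^*\PP\to T_x\PP$, with bracket $[df,dg]=d\{f,g\}$. If $X_f(x)=0$ then $df\in\g_x$, and the Lie derivative along $X_f$ acts on $\g_x$ as $\ad(df)$.

A local generator $s$ of $\cO(1)$ determines a local volume form $\mu_s$, with $\mu_{gs}=g^{-n-1}\mu_s$. The \textbf{modular vector field} $Z_s$ is defined by
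\[ (n+1)Z_s(f)=\dv_{\mu_s}X_f. \]
It is a Poisson vector field, that is, its flow preserves $\pi$; see \cite{GP}. The definitions give
\begin{equation}\label{change}
Z_{gs}=Z_s+X_{\log g}.
\end{equation}
It follows that for any local Poisson vector field $P$,
\begin{equation}\label{brackets}
[P,X_f]=X_{Pf}\quad\text{and}\quad [P,Z_s]\text{ is Hamiltonian.}
\end{equation}
If $df\in\g_x$ then $(n+1)Z_s(f)(x)$ is the trace of the Lie derivative along $X_f$ on $T_x^*\PP$. This equals the trace of $\ad(df)$, since $T_x^*\PP/\g_x$ is symplectic. So $\g_x$ is unimodular if and only if $Z_s(x)$ is tangent to the symplectic leaf.

\begin{defn}
A local vector field is admissible if it has the form $X_f+aZ_s$ with $a\in\C$. A subset is invariant if it is preserved by the local flows of all admissible vector fields.
\end{defn}

The loci $D_{2k}$ are invariant. Irreducible components, singular loci and closures of invariant subvarieties are invariant too.

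\subsection{Minimal strata}
From now until Theorem \ref{main} we fix $k$ with $0\leq 2k<n$, write $D=D_{2k}$, and \textbf{assume that $\dim D\leq 2k$}.

Let $Y$ have minimal dimension among the irreducible invariant closed subsets of $\PP$ not contained in $D$, and put $U=Y\setminus D$. The only invariant closed subsets of $U$ are $\emptyset$ and $U$. In particular $U$ is smooth.

\begin{lem}\label{homog}
For each $m$, the $m$-jets of $\pi$ at any two points of $U$ are isomorphic. Every $v\in T_xU$ is the value at $x$ of a formal Poisson vector field on $\PP$.
\end{lem}

\begin{proof}
The algebraic group $\Gamma$ of $(m+1)$-jets of automorphisms of $(\C^n,0)$ acts on the space $Q$ of $m$-jets of bivector fields. On an affine chart with coordinates $z$, expand $\pi$ at $x'$ in the coordinates $z-z(x')$. This defines a morphism $\phi$ to $Q$, and the orbit $\Gamma\phi(x')$ is independent of the chart.

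For $x\in U$, the set of $x'\in U$ with $\phi(x')\in\overline{\Gamma\phi(x)}$ is closed and invariant, so it is $U$. All these orbits therefore have the same closure, and so they coincide.

Regard $v$ as a constant vector field. Then $d\phi(v)$ is the $m$-jet of $\mathcal L_v\pi$. It is tangent to the orbit, so it is also the $m$-jet of $\mathcal L_{P'}\pi$ for some $P'$ vanishing at $x$. Hence the affine space of $(m+1)$-jets $P$ with $P(x)=v$ and $\mathcal L_P\pi=0$ to order $m$ is non-empty. An inverse system of non-empty finite-dimensional affine spaces has a non-empty limit, by the Mittag-Leffler condition.
\end{proof}

Consequently every map of vector bundles on $U$ that is defined intrinsically by a finite jet of $\pi$ has constant rank. The rank of $\pi$ on $U$ is a constant $2l\geq 2k+2$. The tangent spaces to the leaves form a subbundle $F\subseteq T_U$, and the $\g_x$ form a bundle $\g$ of isomorphic Lie algebras. Put
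\[ q=\dim U-2l,\qquad r=n-\dim U, \]
so that $\g$ has rank $q+r$.

Let $\Sigma$ be a general linear section of $Y$ of dimension $q+1$. It has codimension $2l-1>\dim D$ in $Y$, so it is a smooth projective subvariety of $U$. The bundle $\g^*|_\Sigma$ is a quotient of $T_\PP|_\Sigma$, and so is ample.

\subsection{Bott vanishing}
We use the following form of Bott's theorem \cite{Bott}.

\begin{lem}\label{bott}
Let $M$ be a complex manifold, $E\subseteq T_M$ a subbundle of corank $p$, and $L$ a line bundle with a holomorphic partial connection along $E$. Then $c_1(L)^{p+1}=0$ on every compact K\"ahler submanifold of $M$.
\end{lem}

\begin{proof}
The Atiyah class of $L$ in $H^1(M,\Omega^1)$ lifts to $H^1(M,E^\perp)$, and $\Lambda^{p+1}E^\perp=0$.
\end{proof}

Partial connections will arise as follows. Suppose that the flows of Hamiltonian vector fields act on a bundle $E$ over $U$, and that the fields vanishing at a point $x$ act trivially on $E_x$. Then the Lie derivative at $x$ depends only on the value of the field at $x$, so it defines a holomorphic partial connection along $F$. The same applies to admissible fields and the subbundle that they span.

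\begin{lem}\label{noinv}
For $x\in U$ the Lie algebra $\g_x$ is not unimodular, and $S(\g_x)^{\g_x}=\C$.
\end{lem}

\begin{proof}
If $\g=0$ then $\pi^l$ trivializes the anticanonical bundle of $\PP$ on the line $\Sigma$, which is impossible.

Suppose that $\g_x$ is unimodular and put $E=\g$, or that it has a non-zero invariant of degree $a>0$ and put $E=(S^a\g)^\g$. In both cases $\g$ acts trivially on $\det E$, which therefore has a partial connection along $F$. By Lemma \ref{bott}, $c_1(E)^{q+1}=0$ on $\Sigma$. But $\det E^*$ is ample on $\Sigma$, and $\dim\Sigma=q+1$.
\end{proof}

Thus $Z_s$ is tangent to $U$ and nowhere tangent to $F$. The admissible fields span a subbundle $G=F\oplus\C Z_s$ of $T_U$ of corank $q-1$, which is involutive by (\ref{brackets}). Write $N=T_U/G$.

\section{A linear bound}\label{sec:linear}

The next lemma plays the part of the Hodge-theoretic obstruction in \cite[\S4]{DPPT}.

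\begin{lem}\label{lefschetz}
The line bundle $\det N|_\Sigma$ is not trivial. In particular $q\geq2$.
\end{lem}

\begin{proof}
Let $\alpha$ be the section of $G^*$ with $\alpha|_F=0$ and $\alpha(Z_s)=1$. It is independent of $s$ by (\ref{change}). Define local sections $\omega_s$ of $\Lambda^2G^*$ by
\[ \omega_s(X_f,X_g)=\{f,g\},\qquad \omega_s(Z_s,-)=0. \]
By (\ref{change}) we have $\omega_{gs}(Z_s,X_f)=X_f(\log g)$, and so
\begin{equation}\label{omega}
\omega_{gs}-\omega_s=\alpha\wedge d\log g .
\end{equation}

Suppose that $\theta_0$ trivializes $\det N^*|_\Sigma\subseteq\Omega_U^{q-1}|_\Sigma$. The wedge product with $\theta_0$ gives well-defined maps $\Lambda^jG^*|_\Sigma\to\Omega_\Sigma^{q-1+j}$. The image $\theta$ of $\alpha$ is a holomorphic $q$-form on $\Sigma$. It is non-zero, because $\theta_0\wedge\alpha$ generates $\Lambda^qF^\perp$ and $\Sigma$ is general.

By (\ref{omega}), $\theta\cup c_1(\cO(1))=0$ in $H^1(\Sigma,\Omega^{q+1})$. Since $\dim\Sigma=q+1$, this contradicts the hard Lefschetz theorem.
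\end{proof}

\begin{theo}\label{linear}
For every Poisson structure on $\PP^n$ and $0\leq2k<n$,
\[ \dim D_{2k}\geq\min(2k+1,\,4k-n+6). \]
\end{theo}

\begin{proof}
We may assume that $\dim D\leq2k$. Put $d=\dim Y-\dim D-1$, and let $\Sigma'\supseteq\Sigma$ be a general linear section of $Y$ of dimension $d$. It is a smooth subvariety of $\PP^{d+r}$ contained in $U$.

Suppose that $d\geq r+2$. The Barth--Larsen theorem \cite[\S3.2]{Laz} says that the Picard group of such a subvariety is generated by $\cO(1)$, so $\det N|_{\Sigma'}\cong\cO(t)$ for some $t$. The Bott connection of the foliation $G$ is a partial connection on $\det N$, so $c_1(N)^q=0$ on $\Sigma'$. As $q\leq d$ we get $t=0$, contrary to Lemma \ref{lefschetz}.

Therefore $d\leq r+1$, that is, $\dim D\geq2\dim Y-n-2$. Finally, $\dim Y=2l+q\geq2k+4$.
\end{proof}

\section{Formal Poisson vector fields}\label{sec:formal}

\subsection{Jets along a projective subvariety}
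For a vector bundle $\mathcal E$ on $\PP$ let $J^m(\mathcal E)$ be the restriction to $\Sigma$ of its bundle of $m$-jets. For a vector bundle $E$ on $\Sigma$ put
\[ J_E(\mathcal E)=\varprojlim_m E\otimes J^m(\mathcal E). \]
A local section is a family, depending algebraically on $x\in\Sigma$, of formal germs at $x$ of sections of $E_x\otimes\mathcal E$. A differential operator $\mathcal E\to\mathcal E'$ acts on each germ, and induces an $\cO_\Sigma$-linear map $J_E(\mathcal E)\to J_E(\mathcal E')$. This applies in particular to multiplication by $y_a$ and to $\partial_a=\partial/\partial y_a:\cO(j)\to\cO(j-1)$.

In this subsection cohomology means \v Cech cohomology for the cover of $\Sigma$ by the affine sets $\Sigma_i=\Sigma\cap\{y_i\neq0\}$. Recall that $\dim\Sigma\geq2$.

\begin{lem}\label{jets}
For every $E$ and every $j<0$ the groups $H^0$ and $H^1$ of $J_E(\cO(j))$ vanish. Furthermore
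\[ H^0(J_E(\cO))=H^0(E),\qquad H^0(J_E(T_\PP))=H^0(E)\otimes H^0(\PP,T_\PP). \]
\end{lem}

\begin{proof}
By Serre duality and Serre vanishing, $H^0(E(j))=H^1(E(j))=0$ for $j\ll0$. The graded pieces of $J_E(\cO(j))$ are the bundles $E\otimes S^a\Omega_\PP(j)$. The Euler sequence expresses $S^a\Omega_\PP$ as the kernel of a surjection from a sum of copies of $\cO(-a)$ to a sum of copies of $\cO(1-a)$. So for $j\ll0$ the groups $H^0$ and $H^1$ vanish for all graded pieces at once. By successive approximation they vanish for $J_E(\cO(j))$.

On $\cO(j)$ we have $\sum y_a\partial_a=j$. If $j\neq0$, the identity map of $J_E(\cO(j))$ therefore factors through $J_E(\cO(j-1))^{n+1}$. The vanishing follows for all $j<0$ by increasing induction.

All derivatives $\partial_af$ of a section $f$ of $J_E(\cO)$ now vanish, so $f$ is a family of constants. A section $f$ of $J_E(\cO(1))$ equals $\sum y_a\partial_af$, so it is a linear form with coefficients in $H^0(E)$. Lastly, $\sum\partial_ay_a=n+1$ on $\cO$, so the map
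\[ (y_0,\ldots,y_n):H^1(J_E(\cO))\to H^1(J_E(\cO(1)))^{n+1} \]
is injective. The Euler sequence gives the result for $T_\PP$.
\end{proof}

\begin{lem}\label{cocycle}
Let $f_{ij}$ be sections of $J_E(\cO)$ over $\Sigma_i\cap\Sigma_j$ whose differentials $df_{ij}$ form a cocycle. Then there are $\kappa\in H^0(E)$ and sections $g_i$ of $J_E(\cO)$ over $\Sigma_i$ such that
\[ df_{ij}=dg_i-dg_j+\kappa\,d\log(y_i/y_j). \]
\end{lem}

\begin{proof}
By Lemma \ref{jets} we can write $\partial_af_{ij}=\xi_{a,i}-\xi_{a,j}$ in $J_E(\cO(-1))$. The sections $\partial_b\xi_{a,i}-\partial_a\xi_{b,i}$ glue to a global section of $J_E(\cO(-2))$, so they are zero. The sections $\sum_a y_a\xi_{a,i}$ glue to a global section of $J_E(\cO)$, that is, to some $\kappa\in H^0(E)$. Thus
\[ \sum_a\xi_{a,i}\,dy_a-\kappa\,\frac{dy_i}{y_i} \]
is a family of closed formal $1$-forms on $\PP$. Integrating term by term gives $g_i$.
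\end{proof}

\subsection{Poisson cohomology along a stratum}
Let $\HP^0_x$ be the space of formal Casimir functions at $x$. Let $\HP^1_x$ be the space of formal Poisson vector fields at $x$ modulo Hamiltonian ones.

\begin{lem}\label{local}
For $x\in U$ we have $\HP^0_x=\C$. If $H^1(\g_x,S(\g_x))$ is finite-dimensional then so is $\HP^1_x$.
\end{lem}

\begin{proof}
By Weinstein's splitting theorem \cite{Weinstein}, the germ of $\pi$ is the product of a symplectic germ and a germ which vanishes at the origin and has linear part $\g_x$. The Poisson complex is the completed tensor product of those of the two factors. The first of these is the formal de Rham complex, which is homotopy equivalent to $\C$.

Filter the second by the order of vanishing of the coefficients. The graded pieces are the Chevalley--Eilenberg complexes of the modules $S^a\g_x$. The first claim follows from Lemma \ref{noinv}. If $H^1(\g_x,S^a\g_x)=0$ for $a\geq a_0$ then, by successive approximation, every Poisson vector field of order at least $a_0$ is Hamiltonian. This gives the second claim.
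\end{proof}

\begin{prop}\label{infinite}
For $x\in U$ the space $H^1(\g_x,S(\g_x))$ is infinite-dimensional.
\end{prop}

\begin{proof}
Suppose not. We divide the argument into three parts.

\medskip\noindent\textbf{A vector bundle of Poisson vector fields.}
Let $\mathcal B_m\subseteq\mathcal Z_m\subseteq J^m(T_\PP)$ consist of the $m$-jets of formal Hamiltonian and formal Poisson vector fields respectively. These are subbundles by Lemma \ref{homog}. Indeed, $\mathcal B_m$ is the image of $J^{m+1}(\cO)$, and $\mathcal Z_m$ is the image, for $m'\gg m$, of the kernel of
\[ J^{m'}(T_\PP)\to J^{m'-1}(\Lambda^2T_\PP),\qquad P\mapsto\mathcal L_P\pi. \]
The bundles $\mathcal Z_m/\mathcal B_m$ form a surjective inverse system, and their ranks are bounded by Lemma \ref{local}. So they stabilize to a vector bundle $\mathcal H$ on $\Sigma$. Put $E=\mathcal H^*$.

Over the affine set $\Sigma_i$ choose a splitting $\sigma_i:\mathcal H\to\varprojlim\mathcal Z_m$, and regard it as a section of $J_E(T_\PP)$. The difference $\sigma_i-\sigma_j$ takes values in $\varprojlim\mathcal B_m$. The kernels of the surjections $J^{m+1}(\cO)\to\mathcal B_m$ are vector bundles whose transition maps have constant rank, so they satisfy the Mittag-Leffler condition. Hence
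\[ \sigma_i-\sigma_j=X_{f_{ij}} \]
for some sections $f_{ij}$ of $J_E(\cO)$. The coboundary of $(f_{ij})$ is a family of Casimir functions, and so a family of constants by Lemma \ref{local}.

\medskip\noindent\textbf{Global vector fields.}
Take $\kappa$ and $g_i$ as in Lemma \ref{cocycle}. By (\ref{change}) the sections
\[ \sigma_i-X_{g_i}-\kappa Z_{y_i} \]
glue to a global section of $J_E(T_\PP)$. By Lemma \ref{jets} it lies in $H^0(E)\otimes H^0(\PP,T_\PP)$.

Let $x\in\Sigma$ and $v\in T_xU$, and let $P$ be a formal Poisson vector field with $P(x)=v$, as in Lemma \ref{homog}. Evaluating our section on the class of $P$ in $\mathcal H_x$ gives a global vector field $\xi$ on $\PP$ with $\xi(x)\in v+G_x$. It is a Poisson vector field because its formal germ at $x$ is one. So there are global Poisson vector fields $\xi_1,\ldots,\xi_{q-1}$ whose values at $x$ lie in $T_xU$ and give a basis of $N_x$.

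\medskip\noindent\textbf{The bundle $N$ is trivial.}
By (\ref{brackets}), admissible flows preserve the image of each $\xi_i$ in $T_\PP|_U/F$. The subset of $U$ where $\xi_i$ is tangent to $U$ is therefore closed and invariant. It contains $x$, so it is $U$. The subset where the $\xi_i$ are dependent modulo $G$ is also closed and invariant. It does not contain $x$, so it is empty. Thus the $\xi_i$ trivialize $N$, contrary to Lemma \ref{lefschetz}.
\end{proof}

\section{Non-resonant isotropy algebras}\label{sec:nonres}

\subsection{A finiteness criterion}
In this subsection $\g$ is any finite-dimensional Lie algebra. Let $\h$ be a Cartan subalgebra, and let $\m$ be the sum of the generalized root spaces for the non-zero roots, so that $\g=\h\oplus\m$.

\begin{defn}
$\g$ is resonant if some non-empty sum of non-zero roots, with repetitions allowed, is zero. Otherwise it is non-resonant.
\end{defn}

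Suppose that $\g$ is non-resonant. Then there is a $\mathbb Q$-linear function on the span of the roots which is positive on each non-zero root. So $\m$ is a nilpotent ideal, $\m=C^\infty\g$, and $\g$ is solvable. The Cartan subalgebras of a solvable Lie algebra $\g$ are conjugate under $\exp\ad C^\infty\g$ \cite[VII, \S3]{Bourbaki}.

\begin{lem}\label{finite}
Let $\g$ be non-resonant, and suppose that $\dim[\xi,\m]\geq2$ for every non-zero $\xi\in\h$. Then $H^1(\g,S(\g))$ is finite-dimensional.
\end{lem}

\begin{proof}
The action of $\h$ on the complex $\Lambda^*\g^*\otimes S(\g)$ is null-homotopic, so we may pass to the part of generalized weight zero. This is $S(\h)\otimes K^*$, where $K^j$ is the part of $\Lambda^j\g^*\otimes S(\m)$ of generalized weight zero. Each $K^j$ is finite-dimensional by non-resonance.

Let $(u_a)$ be a basis of $\m$ with dual basis $(\epsilon^a)$, and for $\xi\in\h$ put
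\[ \phi(\xi)=\sum_a\epsilon^a\otimes[u_a,\xi]\in K^1. \]
The differential is $d'+d''$, where $d''$ preserves the degree in $S(\h)$ and
\[ d'=\sum_i\frac{\partial}{\partial h_i}\otimes\phi(h_i) \]
for a basis $(h_i)$ of $\h$. Filter the complex by the sum of the cohomological degree and the degree in $S(\h)$. This filtration is finite in each degree of $S(\g)$, and its associated graded differential is $d'$. It is therefore enough to show that the first cohomology of $d'$ is finite-dimensional.

The graded dual of $(S(\h)\otimes K^*,d')$ is a complex of finitely generated free $\C[\h]$-modules. Its fibre at $\xi\in\h$ is the transpose of multiplication by $\phi(\xi)$ on $K^*$. Now multiplication by $\phi(\xi)$ on $\Lambda^*\g^*\otimes S(\m)$ is a Koszul differential for a regular sequence of length $\dim[\xi,\m]$. If $\xi\neq0$ it is exact in degree one, and so is its summand of weight zero. The first homology of our complex of $\C[\h]$-modules is thus supported at the origin, and has finite dimension.
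\end{proof}

\subsection{Elements of rank one}
We return to the bundle $\g$ on $U$.

\begin{prop}\label{resonant}
For $x\in U$ the Lie algebra $\g_x$ is resonant.
\end{prop}

\begin{proof}
Suppose not. The proof has four parts.

\medskip\noindent\textbf{A central element.}
Let $\h$ be a Cartan subalgebra of $\g_x$. By Proposition \ref{infinite} and Lemma \ref{finite}, the closed set
\[ \{[\xi]\in\PP(\h):\dim[\xi,\m_x]\leq1\} \]
is non-empty. It is stable under the unipotent group $\exp\ad\h$ of automorphisms of $\h$, so it has a fixed point $[\xi]$. Then $\xi$ is central in $\h$. Since $\g_x$ has no centre by Lemma \ref{noinv}, every non-zero central element $\xi$ of $\h$ with $\dim[\xi,\m_x]\leq1$ has $\dim[\xi,\m_x]=1$.

\medskip\noindent\textbf{A line bundle with a partial connection.}
The ideals $\m_x$ form a subbundle $\m$ of $\g$. Let $\z$ be the centre of $\g/\m$. Each Cartan subalgebra of $\g_x$ maps isomorphically to $\g_x/\m_x$. Consider those points of $\PP(\z)$ whose lift $\xi$ to one, and hence to any, Cartan subalgebra has $\dim[\xi,\m_x]\leq1$.

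Zariski locally on $U$ there is a subbundle of Cartan subalgebras, namely the generalized kernel of $\ad\tau$ for a section $\tau$ of $\g$ with regular values. So these points form a non-empty closed subset of $\PP(\z)$, and it is invariant under admissible flows.

Let $R$ be a non-empty irreducible invariant closed subset of it, of minimal dimension. Then $R$ has no proper non-empty invariant closed subsets. It follows that $R$ is smooth. The map $R\to U$ is surjective because its image is closed and invariant. It is also smooth, because its critical locus is closed and invariant and is proper by generic smoothness. Let $R_\Sigma$ be a connected component of the preimage of $\Sigma$, and put $e=\dim R_\Sigma$.

An admissible field vanishing at $x$ is Hamiltonian, and acts on $\g_x$ by an inner derivation. It therefore acts trivially on $\z_x$. So $\z$ has a partial connection along $G$. This lifts $G$ to a subbundle $\tilde G$ of $T_R$, and gives the tautological line bundle $\ell$ on $R$ a partial connection along $\tilde G$. As $G$ has corank $q-1=\dim\Sigma-2$, the corank of $\tilde G$ is $e-2$. By Lemma \ref{bott},
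\begin{equation}\label{nilp}
c_1(\ell)^{e-1}=0\quad\text{on }R_\Sigma .
\end{equation}

\medskip\noindent\textbf{An affine line bundle.}
Let $C\subseteq\PP(\g)\times_UR$ consist of the pairs $([\xi],\rho)$ such that $\xi$ is the lift of a generator of $\ell_\rho$ to some Cartan subalgebra. The fibre $C_\rho$ is one orbit of $\exp\ad\m_x$, where $x$ is the image of $\rho$.

The centralizer of $\xi$ in $\m_x$ is a subalgebra of codimension one in a nilpotent Lie algebra, so it is an ideal. Hence for any $u\in\m_x$ with $[u,\xi]\neq0$,
\[ C_\rho=\Big\{\Big[\sum_{j=0}^{\delta}\frac{t^j}{j!}(\ad u)^j\xi\Big]:t\in\C\Big\}, \]
where $\delta\geq1$ is maximal with $(\ad u)^\delta\xi\neq0$. The vectors $(\ad u)^j\xi$ for $0\leq j\leq\delta$ are linearly independent, since $\ad u$ is nilpotent. So $C_\rho$ is a rational normal curve of degree $\delta$ with one point removed.

We can choose $\xi$ and $u$ to be local sections on $R$. The subsets of $R$ where $\delta$ is at most a given number are therefore closed, and they are invariant, so $\delta$ is constant. The formula above now shows that the closure $\bar C$ of $C$ is a $\PP^1$-bundle over $R$ and that $C$ is the complement of a section. Write $C_\Sigma$ and $\bar C_\Sigma$ for their restrictions to $R_\Sigma$. The projection $C_\Sigma\to R_\Sigma$ induces an isomorphism on singular cohomology.

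\medskip\noindent\textbf{Hard Lefschetz.}
The line bundle $\cO_{\PP(\g)}(1)$ is ample on $\PP(\g)|_\Sigma$, because $\g^*|_\Sigma$ is ample. The bundle $\ell^{-1}$ is ample relative to the projection of $\PP(\g)\times_UR_\Sigma$ to $\PP(\g)|_\Sigma$. So for $a\gg0$,
\[ A=a\,c_1(\cO_{\PP(\g)}(1))-c_1(\ell) \]
is an ample class on $\bar C_\Sigma$. On $C_\Sigma$ the map $\g\to\g/\m$ identifies $\cO_{\PP(\g)}(-1)$ with $\ell$. Hence $A$ restricts to $-(a+1)c_1(\ell)$, and $A^{e-1}$ restricts to zero by (\ref{nilp}).

The smooth projective variety $\bar C_\Sigma$ has dimension $e+1$. By hard Lefschetz every class in $H^{2e}(\bar C_\Sigma,\C)$ is a multiple of $A^{e-1}$, and so restricts to zero on $C_\Sigma$. This applies to the pullback of a generator of $H^{2e}(R_\Sigma,\C)$. But that class is non-zero on $C_\Sigma$, a contradiction.
\end{proof}

\subsection{The main theorem}
Lemma \ref{noinv} and Propositions \ref{infinite} and \ref{resonant} give the following.

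\begin{theo}\label{main}
Suppose that a Poisson structure on $\PP^n$ has $\dim D_{2k}\leq2k$ for some $k$ with $0\leq2k<n$. Then there is a point outside $D_{2k}$ whose isotropy algebra $\g$ has all of the following properties.
\begin{enumerate}
\item $\g$ is not unimodular.
\item $S(\g)^\g=\C$.
\item $H^1(\g,S(\g))$ is infinite-dimensional.
\item $\g$ is resonant.
\end{enumerate}
\end{theo}

\begin{cor}\label{classes}
Suppose that each isotropy algebra $\g$ of a Poisson structure on $\PP^n$ is unimodular, or has a non-constant invariant, or has finite-dimensional $H^1(\g,S(\g))$, or is non-resonant, or has $C^\infty\g$ abelian. Then $\dim D_{2k}\geq2k+1$ whenever $0\leq2k<n$. The same holds for every Poisson structure in the Zariski closure of the set of these.
\end{cor}

\begin{proof}
For the first statement we need only check that (2) and (4) cannot both hold when $C^\infty\g$ is abelian. Each non-zero root space lies in $C^\infty\g$ and contains an eigenvector for $\h$, which commutes with $C^\infty\g$. If a sum of non-zero roots vanishes, the product of the corresponding eigenvectors is a non-constant invariant of $\g=\h+C^\infty\g$.

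The second statement follows from upper semicontinuity of fibre dimension for projective morphisms.
\end{proof}

\begin{cor}\label{seven}
Every Poisson structure on $\PP^n$ has $\dim D_{2k}\geq2k+1$ when $k\geq0$ and $0<n-2k\leq7$.
\end{cor}

\begin{proof}
Suppose not, and let $x\in U$. Then $\g_x$ has properties (1)--(4), and $\dim\g_x=n-2l\leq5$.

If $df$ and $dg$ lie in $\g_x$, they agree at $x$ with local sections $\xi$ and $\eta$ of $\g$. Along $U$ we have $\{f,g\}=\pi(df-\xi,dg-\eta)$, which vanishes to second order at $x$. So $[\g_x,\g_x]$ is conormal to $U$, and has dimension at most $r=\dim\g_x-q\leq3$.

If $\g_x$ is not solvable, it is the product of $\mathfrak{sl}_2$ and an abelian Lie algebra, contrary to (1). So $[\g_x,\g_x]$ is nilpotent. By the proof of Corollary \ref{classes}, $C^\infty\g_x$ is not abelian. Hence $C^\infty\g_x=[\g_x,\g_x]$ is the three-dimensional Heisenberg algebra, and $\dim\g_x=5$.

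The weights of a Cartan subalgebra $\h$ on this ideal are $\lambda$, $\mu$ and $\lambda+\mu$. The first two are non-zero because $[\g_x,C^\infty\g_x]=C^\infty\g_x$, and the third is non-zero by (1). So $\h$ is abelian of dimension two. By (4), $\mu$ is a negative multiple of $\lambda$. The three roots are then distinct, and the kernel of $\lambda$ is central in $\g_x$, contrary to (2).
\end{proof}

\section{Examples}

Our first example shows that Section \ref{sec:nonres} is needed even for very small isotropy algebras.

\begin{ex}
Let $R$ be a finite-dimensional commutative algebra, and let $\g$ be the Lie algebra of affine transformations of the line over $R$. It is metabelian, so Corollary \ref{classes} applies. If $R=\C[\varepsilon]/(\varepsilon^2)$ then $\g$ has a basis $t,w,x_0,x_1$ with non-zero brackets
\[ [t,x_0]=x_0,\qquad [t,x_1]=x_1,\qquad [w,x_1]=x_0. \]
It is not unimodular, and it has no non-constant invariants since $\g^*$ has an open symplectic leaf. The Hamiltonian vector field of $w^jx_1/x_0$ is polynomial for every $j\geq0$. No non-trivial combination of these fields has a polynomial Hamiltonian, so $H^1(\g,S(\g))$ is infinite-dimensional. The element of rank one in the proof of Proposition \ref{resonant} is $w$.
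\end{ex}

Beauville \cite[Conjecture 5]{Beauville} conjectured that if the locus where a Poisson structure has rank exactly $s$ is non-empty, and $s$ is less than the dimension, then it has a component of dimension greater than $s$. The results above concern the closed loci $D_{2k}$, and the distinction matters.

\begin{ex}\label{beau}
Let $s\geq2$ be even, and give $\C^{s+3}=\C^s\times\mathfrak{sl}_2^*$ the product of the constant symplectic structure and the linear Poisson structure. This bivector field is a sum of terms $v\wedge w$, with $v$ an affine-linear vector field and $w$ a constant one. Both fields extend to $\PP^{s+3}$, and $w$ vanishes on the hyperplane at infinity. So the Poisson structure extends to $\PP^{s+3}$ and vanishes on that hyperplane.

The locus where it has rank exactly $s$ is the single leaf $\C^s\times\{0\}$, of dimension $s$. Beauville's conjecture, as stated, therefore fails for every even $s\geq2$.
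\end{ex}

\begin{thebibliography}{DPPT26}

\bibitem[Aza26]{Aza}
D.~M. Aza, \emph{A note on Bondal's conjecture}, arXiv:2604.07217.

\bibitem[Bea11]{Beauville}
A.~Beauville, \emph{Holomorphic symplectic geometry: a problem list}, in Complex and differential geometry, Springer Proc. Math. 8, 2011, 49--63.

\bibitem[BG71]{BG}
S.~Bloch and D.~Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. 12 (1971), 112--117.

\bibitem[Bon93]{Bondal}
A.~Bondal, \emph{Non-commutative deformations and Poisson brackets on projective spaces}, preprint, Max-Planck-Institut f\"ur Mathematik, 1993.

\bibitem[Bot70]{Bott}
R.~Bott, \emph{On a topological obstruction to integrability}, Proc. Sympos. Pure Math. 16 (1970), 127--131.

\bibitem[Bou05]{Bourbaki}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

\bibitem[DPPT26]{DPPT}
S.~Druel, J.~V. Pereira, B.~Pym and F.~Touzet, \emph{Bondal's conjecture in dimension five}, arXiv:2606.03424.

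\bibitem[GP13]{GP}
M.~Gualtieri and B.~Pym, \emph{Poisson modules and degeneracy loci}, Proc. Lond. Math. Soc. (3) 107 (2013), 627--654.

\bibitem[Har75]{Hartshorne}
R.~Hartshorne, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 45 (1975), 5--99.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Ogu73]{Ogus}
A.~Ogus, \emph{Local cohomological dimension of algebraic varieties}, Ann. of Math. (2) 98 (1973), 327--365.

\bibitem[Pol97]{Pol}
A.~Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci. 84 (1997), 1413--1444.

\bibitem[Wei83]{Weinstein}
A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. 18 (1983), 523--557.

\end{thebibliography}

\end{document}
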